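\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\Bex}{\mathbb B^{\mathrm{ex}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of the dual representation]{A short proof of the dual representation of Laplace transforms of Markov processes}
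\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace transform; Markov process; intertwining; Feynman--Kac formula}
\subjclass[2020]{60J25, 60J57}

\begin{document}

\begin{abstract}
Kuznetsov and Wang showed that when two Markov semigroups are diagonalized by a unitary operator and by its inverse, the Laplace transforms of the two processes are related by an exchange of times and coefficients. We give a shorter proof. Their two hypotheses say that one relation between pairs of functions survives a horizontal and a vertical step in the plane of the two time parameters, and their theorem follows by walking down a staircase. Dominated convergence then gives the integral form of the theorem, without the assumptions of time homogeneity and excessive reference measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bex$ be a normalized Brownian excursion, and let $Y$ be the norm of an isotropic Cauchy process in $\mathbb R^3$. Bryc and Wang \cite{BW18} found that for $0=u_0<\dots<u_{n+1}=1$ and $0=t_0<\dots<t_n$,
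\begin{equation}\label{eq:BW}
\E\Big[e^{-\sum_{k=1}^n (t_k-t_{k-1})\Bex_{u_k}}\Big]
=\sqrt{\frac2\pi}\int_0^\infty
\E\Big[e^{-\frac12\sum_{k=0}^n (u_{k+1}-u_k)Y_{t_k}^2}\,\Big|\,Y_0=y\Big]y^2\,\dd y .
\end{equation}
The times on each side supply the coefficients on the other. Identities of this kind are called dual representations. They serve to identify the limit fluctuations of the open asymmetric simple exclusion process \cite{BW19} and the stationary measure of the open KPZ equation \cite{BKWW}; see \cite{HW} for recent work on the latter.

Formula \eqref{eq:BW} was first proved by changing the order of integration in a multiple integral. An operator approach appears in \cite[Section 6]{BKWW} for the Kontorovich--Lebedev transform. Kuznetsov and Wang \cite{KW} then found general hypotheses under which a dual representation holds. Their main theorem is \cite[Theorem 2.1]{KW}, and we know of no proof of it in that generality other than theirs. They extend the transition operators to Hilbert spaces by a contraction estimate, and they extend the expectations of path functionals by a Cauchy sequence argument. They then expand one Laplace transform into a product of about $4n$ operators, check square integrability factor by factor, and regroup the product into the other Laplace transform.

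In this note we address two questions.
\begin{itemize}
\item[(i)] Can the theorem be proved without the extensions and the operator products?
\item[(ii)] Does its integral form, \cite[Theorem 2.2]{KW}, need the additional hypotheses imposed there?
\end{itemize}

For the first question, we follow the two processes together and change one time parameter at a time. The condition on the terminal functions and the conclusion of the theorem are the same relation, stated at two different points of the $(s,t)$-plane. The hypothesis on the first process carries this relation to the left, and the hypothesis on the second carries it downward. Square integrability is part of the relation, so it needs no separate proof. One use of monotone convergence replaces both extensions. The complete argument consists of Lemma \ref{lem} and the proof of Theorem \ref{thm:main}.

The answer to the second question is no; see Theorem \ref{thm:int}. The proof in \cite{KW} assumes that the processes are homogeneous and the reference measures excessive, and it uses truncation, the Cauchy--Schwarz inequality and strong operator limits. Lemma \ref{lem} supplies a square integrable majorant that makes these unnecessary. Section \ref{sec:example} gives an inhomogeneous example.

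The original proof of the main theorem is already short, and unwinding our induction would reproduce its operator product. The gain there lies in the steps removed, while for the integral form we also get a stronger statement. The framework and the use of Riemann sums are taken from \cite{KW}, and a formal integral version for the KPZ example was noted in \cite[Section 1.3]{BKWW}. Our other tools are standard. For intertwining relations see \cite{JK} and, in the inhomogeneous setting, \cite{RS}. For backward recursions of Feynman--Kac expectations see \cite{DM}. Dominated convergence is used much as in Nelson's derivation of the Feynman--Kac formula \cite{Nelson}.

\section{Dual representation of Laplace transforms: two moves}\label{sec:main}

Let $X=\{X_s\}_{s\in\bS}$ and $Y=\{Y_t\}_{t\in\bT}$ be Markov processes indexed by real intervals, with c\`adl\`ag paths in Borel sets $\cX,\cY\subseteq\mathbb R$. Killing is allowed, and a path that dies by the terminal time contributes zero to an expectation. All functions on $\cX$ and $\cY$ are Borel and may be complex-valued. We write $\E_{s,x}$ for expectation given $X_s=x$, and $\E_{t,y}$ for expectation given $Y_t=y$. The transition operators are
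\[
\cP_{s,s'}f(x)=\E_{s,x}[f(X_{s'})],\qquad
\cQ_{t,t'}g(y)=\E_{t,y}[g(Y_{t'})],\qquad s\le s',\ t\le t'.
\]
We work under the hypotheses of \cite[Assumption 2.1]{KW}.

\begin{assumption}\label{ass}
We are given
\begin{itemize}
\item[(i)] a unitary operator $\cF:L^2(\cX,\mu)\to L^2(\cY,\nu)$,
\item[(ii)] continuous functions $\psi$ on $\cX$ and $\phi$ on $\cY$ with nonnegative real parts,
\item[(iii)] functions $h_s:\cX\to(0,\infty)$ and $j_t:\cY\to(0,\infty)$, for $s\in\bS$ and $t\in\bT$.
\end{itemize}
For $s<s'$ and $t<t'$, the identities
\begin{align}
h_s\,\cP_{s,s'}f&=\cF^{-1}\big(e^{-(s'-s)\phi}\,\cF(h_{s'}f)\big),\label{eq:P}\\
j_t\,\cQ_{t,t'}g&=\cF\big(e^{-(t'-t)\psi}\,\cF^{-1}(j_{t'}g)\big)\label{eq:Q}
\end{align}
hold almost everywhere whenever $f$ and $g$ are bounded, $h_{s'}f\in L^2(\mu)$ and $j_{t'}g\in L^2(\nu)$.
\end{assumption}

The identities are trivially true for $s=s'$ and $t=t'$. We first remove the boundedness restriction.

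\begin{lemma}\label{lem}
Identities \eqref{eq:P} and \eqref{eq:Q} hold whenever $h_{s'}f\in L^2(\mu)$ and $j_{t'}g\in L^2(\nu)$. The expectations on their left-hand sides converge absolutely almost everywhere.
\end{lemma}

\begin{proof}
By linearity we may take $f\ge0$. Apply \eqref{eq:P} to $\min(f,m)$ and let $m\to\infty$. The left-hand side increases pointwise to $h_s\cP_{s,s'}f$, and the right-hand side converges in $L^2(\mu)$ to the right-hand side for $f$. The two limits agree almost everywhere. The proof for $g$ is the same.
\end{proof}

\begin{remark}\label{rem:meaning}
Let $h_{s'}f\in L^2(\mu)$, and let $\xi$ be a functional of the path with $|\xi|\le1$. Then $\E_{s,x}[\xi f(X_{s'})]$ is an ordinary expectation wherever $\cP_{s,s'}|f|(x)<\infty$, hence for $\mu$-almost every $x$. We set it to zero at other $x$, and do likewise for $Y$. In \cite{KW} this expression is defined as the $L^2$ limit obtained from the truncations $f\mathbf 1_{\{|f|\le m\}}$. By dominated convergence the two definitions agree.
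\end{remark}

We say that a pair $(f,g)$ is \emph{matched at the point} $(s,t)\in\bS\times\bT$ if
\[
h_sf\in L^2(\mu)\qquad\text{and}\qquad j_tg=\cF(h_sf).
\]
Write $\Delta s_k=s_{k+1}-s_k$ and $\Delta t_k=t_{k+1}-t_k$. In these terms \cite[Theorem 2.1]{KW} reads as follows, except that we also allow equal times.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds. Take $s_0\le\dots\le s_n$ in $\bS$ and $t_0\le\dots\le t_n$ in $\bT$, and let $(f,g)$ be matched at $(s_n,t_n)$. Define
\begin{align*}
\sF(x)&=\E_{s_0,x}\Big[e^{-\sum_{i=0}^{n-1}\Delta t_i\,\psi(X_{s_i})}f(X_{s_n})\Big],\\
\sG(y)&=\E_{t_0,y}\Big[e^{-\sum_{i=0}^{n-1}\Delta s_i\,\phi(Y_{t_{i+1}})}g(Y_{t_n})\Big].
\end{align*}
Then $(\sF,\sG)$ is matched at $(s_0,t_0)$. That is, $h_{s_0}\sF\in L^2(\mu)$ and $j_{t_0}\sG=\cF(h_{s_0}\sF)$.
\end{theorem}

\begin{proof}
If $(u,v)$ is matched at $(s',t)$, then \eqref{eq:P} reads $\cF(h_s\cP_{s,s'}u)=j_te^{-(s'-s)\phi}v$. If $(u,v)$ is matched at $(s,t')$, then \eqref{eq:Q} reads $j_t\cQ_{t,t'}v=\cF(h_se^{-(t'-t)\psi}u)$. So, by Lemma \ref{lem}, each of the following moves takes matched pairs to matched pairs:
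\begin{align*}
&\text{left, from $(s',t)$ to $(s,t)$:}&(u,v)&\mapsto\big(\cP_{s,s'}u,\ e^{-(s'-s)\phi}v\big),\\
&\text{down, from $(s,t')$ to $(s,t)$:}&(u,v)&\mapsto\big(e^{-(t'-t)\psi}u,\ \cQ_{t,t'}v\big).
\end{align*}

Define $\sF_k,\sG_k$ like $\sF,\sG$, but with initial times $s_k,t_k$ and sums starting at $i=k$. The Markov property gives, almost everywhere,
\[
\sF_k=e^{-\Delta t_k\psi}\,\cP_{s_k,s_{k+1}}\sF_{k+1},\qquad
\sG_k=\cQ_{t_k,t_{k+1}}\big(e^{-\Delta s_k\phi}\,\sG_{k+1}\big).
\]
This is a move left from $(s_{k+1},t_{k+1})$ to $(s_k,t_{k+1})$, followed by a move down to $(s_k,t_k)$. Since $(\sF_n,\sG_n)=(f,g)$ is matched at $(s_n,t_n)$, the pair $(\sF_0,\sG_0)$ is matched at $(s_0,t_0)$.
\end{proof}

\begin{remark}
The two sums in Theorem \ref{thm:main} are the line integrals $\int\psi(X_s)\,\dd t$ and $\int\phi(Y_t)\,\dd s$ along the staircase used in the proof, oriented upward. Its vertical sides lie at $s=s_i$ and its horizontal sides at $t=t_{i+1}$. This explains why the indices in the two sums differ by one.
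\end{remark}

As in \cite{KW}, the version with initial distributions follows at once.

\begin{corollary}\label{cor}
Let $(\sF,\sG)$ be matched at $(s_0,t_0)$, as in Theorem \ref{thm:main}. If $\ell^X/h_{s_0}\in L^2(\mu)$ and $\ell^Y/j_{t_0}=\cF(\ell^X/h_{s_0})$, then
\[
\int_{\cX}\sF\,\overline{\ell^X}\,\dd\mu=\int_{\cY}\sG\,\overline{\ell^Y}\,\dd\nu .
\]
\end{corollary}

\begin{proof}
The operator $\cF$ preserves the inner product of $h_{s_0}\sF$ and $\ell^X/h_{s_0}$.
\end{proof}

\begin{remark}
The arXiv version of \cite[Corollary 2.1]{KW} has no complex conjugates. They can be dropped when $\ell^X$ and $\ell^Y$ are real, as in the applications there, or when $\cF$ commutes with conjugation. In general they are needed. Replacing $(\cF,g,\ell^Y)$ by $(\mathrm i\cF,\mathrm ig,\mathrm i\ell^Y)$ preserves all hypotheses and the integral $\int\sF\ell^X\dd\mu$, but changes the sign of $\int\sG\ell^Y\dd\nu$.
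\end{remark}

We turn to the integral form. The next result is proved in \cite[Theorem 2.2]{KW} when $h_s=j_t=1$ and the measures $\mu$ and $\nu$ are excessive for $X$ and $Y$.

\begin{theorem}\label{thm:int}
Suppose that Assumption \ref{ass} holds. Let $s:[0,1]\to\bS$ and $t:[0,1]\to\bT$ be nondecreasing and right-continuous, and let $(f,g)$ be matched at $(s(1),t(1))$. Define
\begin{align*}
\sF(x)&=\E_{s(0),x}\Big[e^{-\int_{(0,1]}\psi(X_{s(w-)})\,\dd t(w)}f(X_{s(1)})\Big],\\
\sG(y)&=\E_{t(0),y}\Big[e^{-\int_{(0,1]}\phi(Y_{t(w)})\,\dd s(w)}g(Y_{t(1)})\Big].
\end{align*}
Then $(\sF,\sG)$ is matched at $(s(0),t(0))$.
\end{theorem}

\begin{proof}
Choose finite sets $\{0,1\}\subseteq D_1\subseteq D_2\subseteq\dots\subseteq[0,1]$ whose union $D$ is dense and contains all jump points of $s$ and $t$. Put $s(0-)=s(0)$ and $t(0-)=t(0)$. Apply Theorem \ref{thm:main} to the points $(s(w-),t(w-))$ and $(s(w),t(w))$, $w\in D_m$, listed in increasing order. We obtain a pair $(\sF^{(m)},\sG^{(m)})$ matched at $(s(0),t(0))$. The sums in its exponents are $\int_{(0,1]}a_m\,\dd t$ and $\int_{(0,1]}b_m\,\dd s$, where
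\[
\big(a_m(w),b_m(w)\big)=
\begin{cases}
\big(\psi(X_{s(w-)}),\ \phi(Y_{t(w)})\big),& w\in D_m,\\
\big(\psi(X_{s(w')}),\ \phi(Y_{t(w''-)})\big),& w\notin D_m,
\end{cases}
\]
and $w'<w<w''$ are the neighbours of $w$ in $D_m$.

Fix paths that survive to the terminal times. The functions $a_m$ and $b_m$ are bounded uniformly in $m$. By right-continuity, $b_m(w)\to\phi(Y_{t(w)})$ for every $w$. Also $a_m(w)\to\psi(X_{s(w-)})$ for $w\in D$, and for every $w\notin D$ at which the c\`adl\`ag function $\psi(X_{s(\cdot)})$ is continuous. The remaining points form a countable set containing no atom of $\dd t$. Hence both sums converge to the integrals in the statement.

The sums have nonnegative real parts, so dominated convergence gives $\sF^{(m)}\to\sF$ almost everywhere. Moreover,
\[
|h_{s(0)}\sF^{(m)}|\le h_{s(0)}\cP_{s(0),s(1)}|f|,
\]
and the right-hand side is in $L^2(\mu)$ by Lemma \ref{lem}. Thus $h_{s(0)}\sF^{(m)}\to h_{s(0)}\sF$ in $L^2(\mu)$. In the same way $j_{t(0)}\sG^{(m)}\to j_{t(0)}\sG$ in $L^2(\nu)$. Since $\cF$ is continuous, the limit pair is matched.
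\end{proof}

\section{An example: the area of the Brownian excursion}\label{sec:example}

We illustrate Theorem \ref{thm:int} with $X=\Bex$ and the process $Y$ in \eqref{eq:BW}. The excursion is not time-homogeneous, so \cite[Theorem 2.2]{KW} does not apply to this pair. Take $\bS=(0,1)$, $\bT=[0,\infty)$, and $\cX=\cY=(0,\infty)$ with Lebesgue measure. Set
\[
h_s(x)=\frac{x\,e^{-x^2/(2(1-s))}}{\sqrt{2\pi(1-s)^3}},\qquad
j_t(y)=y,\qquad \psi(x)=x,\qquad \phi(y)=\frac{y^2}{2}.
\]
We recall from \cite[Section 2]{BW18} and \cite[Section 3.2]{KW} that $\Bex_s$ has density $\sqrt{8\pi}\,h_sh_{1-s}$, and that the transition densities of $\Bex$ and $Y$ are
\begin{align*}
p_{s,s'}(x,x')&=\frac{h_{s'}(x')}{h_s(x)}\,\frac2\pi\int_0^\infty e^{-(s'-s)y^2/2}\sin(xy)\sin(x'y)\,\dd y,\\
q_{t,t'}(y,y')&=\frac{y'}{y}\,\frac2\pi\int_0^\infty e^{-(t'-t)x}\sin(xy)\sin(xy')\,\dd x.
\end{align*}
Hence Assumption \ref{ass} holds with the sine transform $\cF f(y)=\sqrt{2/\pi}\int_0^\infty f(x)\sin(xy)\,\dd x$. A straight line in the $(s,t)$-plane gives the continuous analogue of \eqref{eq:BW}.

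\begin{proposition}
For $\lambda>0$,
\[
\E\Big[e^{-\lambda\int_0^1\Bex_u\,\dd u}\Big]
=\sqrt{\frac2\pi}\int_0^\infty\E_{0,y}\Big[e^{-\frac12\int_0^1Y_{\lambda u}^2\,\dd u}\Big]y^2\,\dd y .
\]
\end{proposition}

\begin{proof}
Fix $0<\varepsilon\le1/4$ and put $r=1-2\varepsilon$, $s(w)=\varepsilon+rw$ and $t(w)=\lambda rw$. A Gaussian integral gives $\cF h_s(y)=(2\pi)^{-1/2}ye^{-(1-s)y^2/2}$. We may therefore apply Theorem \ref{thm:int} and Corollary \ref{cor} with
\[
f=1,\qquad g(y)=\frac{e^{-\varepsilon y^2/2}}{\sqrt{2\pi}},\qquad
\ell^X=\sqrt{8\pi}\,h_\varepsilon h_{1-\varepsilon},\qquad
\ell^Y(y)=2y^2e^{-\varepsilon y^2/2}.
\]
The result is
\[
\E\Big[e^{-\lambda\int_\varepsilon^{1-\varepsilon}\Bex_u\,\dd u}\Big]
=\sqrt{\frac2\pi}\int_0^\infty
\E_{0,y}\Big[e^{-\frac\varepsilon2(Y_0^2+Y_{\lambda r}^2)-\frac12\int_0^rY_{\lambda u}^2\,\dd u}\Big]y^2\,\dd y .
\]
Since $r\ge1/2$, Jensen's inequality bounds the exponential on the right by $2\int_0^{1/2}e^{-Y_{\lambda u}^2/4}\,\dd u$. The measure $y^2\dd y$ is invariant for $Y$, because Lebesgue measure on $\mathbb R^3$ is invariant for the Cauchy process. So this bound has total integral $\int_0^\infty e^{-y^2/4}y^2\,\dd y<\infty$. Letting $\varepsilon\downarrow0$ and using dominated convergence on both sides completes the proof.
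\end{proof}

\end{document}
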